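# Fortification by a union bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhangale, Saptharishi, Varma and Venkat proved that concatenating a two-prover game with fortifiers makes it robust on large rectangles. We give a short proof of the most general form of their theorem. The idea is to bound the probability of losing from below. Overweighted questions can then be truncated at no cost, and the main estimate becomes a union bound. For bi-regular fortifiers, the resulting error term is asymptotically sharp.

## 1. Definitions

We use the definitions of [BSVV], written with densities instead of probability vectors. Graphs are finite bipartite multigraphs. Expectations are uniform unless marked otherwise. We write $\|\varphi\|_p=(\mathbb E|\varphi|^p)^{1/p}$ and $t_+=\max(t,0)$. Fix $\delta\in(0,1]$, and call a set of vertices *large* if it contains at least a $\delta$ fraction of its side.

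**Games.** A game $G$ consists of a bi-regular graph $((X,Y),E)$ and a constraint $\psi_e\subseteq\Sigma_X\times\Sigma_Y$ on each edge $e$. Its value $\operatorname{val}(G)$ is the largest fraction of constraints satisfied by a labelling of the vertices. By averaging, a random labelling does no better in expectation.

**Concatenation.** Let $H_1$ on $(W,X)$ and $H_2$ on $(Z,Y)$ be left-regular graphs. In the game $G^*=H_1\circ G\circ H_2$, the verifier picks a uniformly random path
$$w\;\overset{H_1}{\text{---}}\;x\;\overset{G}{\text{---}}\;y\;\overset{H_2}{\text{---}}\;z .$$
One prover receives $w$, the other receives $z$, and each labels all neighbours of the vertex received. The verifier checks the labels of $x$ and $y$ against the constraint on the middle edge.

The subgame $G^*_{S\times T}$ conditions the path on $w\in S$ and $z\in T$. The game $G^*$ is *$(\delta,\varepsilon)$-robust* if
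$$\operatorname{val}(G^*_{S\times T})\le \operatorname{val}(G^*)+\varepsilon$$
for all large $S\subseteq W$ and $T\subseteq Z$.

**Fortifiers.** Let $f_S(x)$ be the number of edges between $x$ and $S$, scaled so that $\mathbb E f_S=1$. Thus $f_S/|X|$ is the distribution of a random neighbour of a random element of $S$. The graph $H_1$ is a *$(\delta,\varepsilon_1,\varepsilon_2)$-fortifier* if, for every large $S$,
$$\|f_S-1\|_1\le\varepsilon_1\qquad\text{and}\qquad\|f_S-1\|_2^2\le\varepsilon_2 .$$
The first condition alone defines a *$(\delta,\varepsilon_1)$-extractor*. For $H_2$, we write $g_T$ for the corresponding function on $Y$.

**Expanders.** In a bi-regular graph, let $M\varphi(v)$ be the average of $\varphi$ over the neighbours of the right vertex $v$. The graph is a *$\lambda$-expander* if $\|M\varphi\|_2\le\lambda\|\varphi\|_2$ whenever $\mathbb E\varphi=0$. This agrees with [BSVV, Definition 2.3], including when the sides have different sizes. By Jensen's inequality, every bi-regular graph is a $1$-expander.

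## 2. Previous results and what is new

Moshkovitz [M] introduced fortification to give an elementary proof of parallel repetition for suitably modified projection games. The corrected version of her fortification lemma uses $(\delta,\varepsilon\delta)$-extractors. Bhangale, Saptharishi, Varma and Venkat proved the following for general games.

- **(A)** [BSVV, Theorem 1.8] If the graph of $G$ is a $\lambda_0$-expander and $H_1,H_2$ are $(\delta,\varepsilon,\varepsilon/\lambda_0)$-fortifiers, then $G^*$ is $(\delta,O(\varepsilon))$-robust.
- **(B)** [BSVV, Theorem 1.6] If $H_1,H_2$ are $(\delta,\varepsilon,\varepsilon)$-fortifiers, then $G^*$ is $(\delta,O(\varepsilon))$-robust.
- **(C)** [BSVV, Corollary 1.7] If $H_1,H_2$ are $\lambda$-expanders with $\lambda<\varepsilon\sqrt\delta$, then $G^*$ is $(\delta,4\varepsilon)$-robust.

Bavarian, Vidick and Yuen [BVY] later reformulated fortification analytically. They proved an analogue of (C) for $\lambda\le\frac\varepsilon2\sqrt{\delta/2}$, and extended the method to multiplayer and entangled games, which we do not treat. Their theorem is stated for spectral expanders and does not cover (A) or (B).

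We prove the following statement, which implies (A), (B) and (C).

**Theorem 1.** *Let the graph of $G$ be a $\lambda_0$-expander, and let $H_1,H_2$ be $(\delta,\varepsilon_1,\varepsilon_2)$-fortifiers with $\varepsilon_1<1$. Put $\eta=\varepsilon_1+\lambda_0\varepsilon_2$. Then for all large $S$ and $T$,*
$$1-\operatorname{val}(G^*_{S\times T})\;\ge\;\frac{1-\operatorname{val}(G)-\varepsilon_1}{1+\lambda_0\varepsilon_2}\;\ge\;1-\operatorname{val}(G)-\eta .$$
*The game $G^*$ is $(\delta,2\eta)$-robust. If $H_1,H_2$ are bi-regular, it is $(\delta,\eta)$-robust.*

The main contribution is the proof. Its new ingredient, to my knowledge, is the use of the one-sided truncation (1) below. The formula for the distribution of the middle edge appears in [BSVV], as does the standard expander-mixing computation (3). The random labelling is the usual one for concatenated games [M], called the induced strategy in [BVY]. All of these are proved here, and no result of those papers is assumed.

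## 3. Proof of Theorem 1

Fix large $S$ and $T$. Let $e=(x,y)$ be a uniform edge of $G$, so that $x$ and $y$ are each uniform, and write $f=f_S(x)$ and $g=g_T(y)$. The number of paths from $S$ to $T$ through $e$ is proportional to $fg$. The middle edge in $G^*_{S\times T}$ therefore has the distribution $\pi$ given by
$$\mathbb E_\pi h=\frac{\mathbb E[fgh]}{\mathbb E[fg]} .$$
We bound this ratio from below for an arbitrary $h:E\to[0,1]$.

**The numerator.** Truncate $f$ and $g$ at $1$, and use the union bound $(1-a)(1-b)h\ge h-a-b$, valid for $a,b,h\in[0,1]$:
$$fgh\;\ge\;\min(f,1)\min(g,1)\,h\;\ge\;h-(1-f)_+-(1-g)_+ .\tag{1}$$
Since $f$ has mean $1$, we have $\mathbb E(1-f)_+=\frac12\|f-1\|_1\le\varepsilon_1/2$, and likewise for $g$. Hence
$$\mathbb E[fgh]\ge\mathbb Eh-\varepsilon_1.\tag{2}$$
Taking $h=1$ shows that $\mathbb E[fg]>0$, so $\pi$ is well defined.

**The denominator.** By Cauchy–Schwarz and the expansion of $G$,
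$$\mathbb E[fg]=1+\mathbb E[(f-1)(g-1)]\le1+\|M(f_S-1)\|_2\,\|g_T-1\|_2\le1+\lambda_0\varepsilon_2 .\tag{3}$$
The numerator $\mathbb E[fgh]$ is nonnegative and $\mathbb Eh\le1$, so
$$\mathbb E_\pi h\;\ge\;\frac{\mathbb Eh-\varepsilon_1}{1+\lambda_0\varepsilon_2}\;\ge\;\mathbb Eh-\eta .\tag{4}$$

**The choice of $h$.** Fix an optimal strategy for $G^*_{S\times T}$. Label each $x\in X$ by following a uniformly random edge from $x$ to some $w\in S$ and copying the label that the answer to $w$ gives to $x$. If there is no such edge, use any label. Label $Y$ from $T$ in the same way, independently.

Let $h(e)$ be the probability that this labelling violates $\psi_e$. Then $\mathbb Eh\ge1-\operatorname{val}(G)$. Given the middle edge of a random path from $S$ to $T$, its two outer edges are independent and uniform, exactly as in the labelling. So $\mathbb E_\pi h=1-\operatorname{val}(G^*_{S\times T})$, and (4) gives the displayed inequalities of the theorem.

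For robustness, it remains to compare $\operatorname{val}(G)$ with $\operatorname{val}(G^*)$. Let the provers of $G^*$ answer according to an optimal labelling of $G$, and let $h$ indicate the edges it satisfies. Then (4), with $S=W$ and $T=Z$, gives $\operatorname{val}(G^*)\ge\operatorname{val}(G)-\eta$. If $H_1,H_2$ are bi-regular, the middle edge is uniform, so $\operatorname{val}(G^*)\ge\operatorname{val}(G)$. ∎

### Deducing (A), (B) and (C)

We may assume $\varepsilon<1$, since otherwise there is nothing to prove.

**(A)** Here $\eta=2\varepsilon$. So $G^*$ is $(\delta,4\varepsilon)$-robust, and it is $(\delta,2\varepsilon)$-robust if the fortifiers are bi-regular.

**(B)** This is (A) with $\lambda_0=1$.

**(C)** Let $\varphi=\frac{|W|}{|S|}\mathbf 1_S$. The averaging operator of $H_1$ maps the mean-zero function $\varphi-1$ to $f_S-1$. For large $S$, therefore,
$$\|f_S-1\|_1\le\|f_S-1\|_2\le\lambda\|\varphi-1\|_2=\lambda\sqrt{|W|/|S|-1}\le\varepsilon .$$
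The same holds for $H_2$, so both graphs are bi-regular $(\delta,\varepsilon,\varepsilon^2)$-fortifiers. By Theorem 1 with $\lambda_0=1$, the game $G^*$ is $(\delta,\varepsilon+\varepsilon^2)$-robust, and $\varepsilon+\varepsilon^2\le2\varepsilon$. ∎

## 4. Comparison with the earlier proofs

The proofs in [BSVV] and [BVY] show that $fg$ is close to a constant in $L^1$. They must therefore control the absolute deviation of a product of two correlated functions, both of which can be large.

In [BSVV], a triangle inequality through an unnormalized measure splits the task into two claims. Claim 4.2 estimates $\mathbb E[fg]$ from both sides and bounds the cost of renormalizing. Claim 4.3, the longer one, expands $fg-1$ into three terms. It then handles the cross term $\mathbb E\big[|f-1|\,|g-1|\big]$ by a second orthogonal decomposition, applied to the absolute values, and a second spectral estimate.

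When $H_1,H_2$ are spectral expanders, as in [BVY], Cauchy–Schwarz alone suffices. That shortcut does not prove (A). It bounds the cross term by $\varepsilon_2=\varepsilon/\lambda_0$, which may exceed $1$.

In our proof the cross term never appears, because large values of $f$ and $g$ only help a lower bound on $\mathbb E[fgh]$. Of the two claims, only the upper bound (3) remains. The pointwise inequality (1) replaces the rest, and it uses neither expansion nor the $L^2$ hypothesis.

The one-sided argument still gives the two-sided conclusion. Applying (4) to indicator functions shows that $\pi$ is within total variation distance $\eta$ of uniform. Its $\ell_1$ distance from uniform is thus at most $2\varepsilon_1+2\lambda_0\varepsilon_2$, compared with $2\varepsilon_1+\varepsilon_1^2+2\lambda_0\varepsilon_2$ in [BSVV, Lemma 4.1].

The ratio in Theorem 1 also remains informative when $\lambda_0\varepsilon_2\ge1$, where the additive bounds are vacuous. It keeps the value of every large subgame away from $1$ whenever $\varepsilon_1<1-\operatorname{val}(G)$.

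## 5. Two complements

This section is not needed for the proof above.

### Necessity

The proof of (4) used only the extractor property and an upper bound on $\mathbb E[fg]$. The same union bound shows that both are necessary for $\pi$ to be nearly uniform, whatever the graph of $G$.

**Proposition 2.** *Let $H_1,H_2$ be bi-regular. Suppose that for all large $S,T$, the distribution $\pi$ is defined and is within total variation distance $\tau<1/3$ of uniform. Then $H_1,H_2$ are $(\delta,2\tau)$-extractors, and $\mathbb E[fg]\le1/(1-3\tau)$ for all large $S,T$.*

*Proof.* When $T=Z$, the density of $\pi$ is $f$, so $\|f_S-1\|_1\le2\tau$. Symmetrically, $\|g_T-1\|_1\le2\tau$.

Now fix large $S,T$ and put $N=\mathbb E[fg]$. Each of
$$a=(f-1)_+,\qquad b=(g-1)_+,\qquad c=(1-fg/N)_+$$
has mean at most $\tau$, so some edge has $a+b+c\le3\tau$. At that edge, $(1-c)N\le fg\le(1+a)(1+b)$. Hence
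$$(1-3\tau)N\le(1-a)(1-b)(1-c)N\le(1-a^2)(1-b^2)\le1.\qquad∎$$

In particular, take $G$ to be the identity matching, with $H_1=H_2$ and $S=T$. Then
$$\|f_S-1\|_2^2=N-1\le\frac{3\tau}{1-3\tau}.$$
This recovers the statement that fortifiers are necessary [BSVV, Lemma 3.1].

### Sharpness

**Proposition 3.** *Fix rationals $\lambda_0\in(0,1]$, $\delta\in(0,\frac12]$ and $a\in(0,\frac1\delta-1]$. For every sufficiently large $n$, there are a game $G$ on a $\lambda_0$-expander, a bi-regular $(\delta,\frac{2a}{n},\frac{a^2}{n-1})$-fortifier $H$, and a large set $S$ such that $G^*=H\circ G\circ H$ satisfies*
$$\operatorname{val}(G^*_{S\times S})-\operatorname{val}(G^*)=(1-O(1/n))\,\eta .$$

*Proof.* All probabilities below are rational, so they can be realized by edge multiplicities.

Let $X=Y=\{1,\dots,n\}$. To pick an edge of $G$, choose $x$ uniformly. With probability $\lambda_0$ set $y=x$, and otherwise choose $y$ uniformly and independently. The averaging operator multiplies mean-zero functions by $\lambda_0$, so this graph is a $\lambda_0$-expander. Edges with $x=1$ or $y=1$ always accept, and all other edges always reject. Thus $\operatorname{val}(G)\le2/n$.

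Define the mean-zero function $u$ by $u(1)=a$ and $u(x)=-a/(n-1)$ for $x\ne1$. Then $\|u\|_1=2a/n$ and $\|u\|_2^2=a^2/(n-1)$.

Choose a set $W$ with a subset $S$ of density exactly $\delta$. In the left-regular graph $H$, a random neighbour of $w$ has density $1+u$ if $w\in S$, and density $1-\frac{\delta}{1-\delta}u$ otherwise. Both densities are nonnegative for large $n$. Their average over $w$ is $1$, so $H$ is bi-regular. Every nonempty subset of $W$ induces a density $1+tu$ with $|t|\le1$. Hence $H$ is a fortifier with $\varepsilon_1=2a/n$ and $\varepsilon_2=a^2/(n-1)$.

The answers do not affect acceptance, and the middle edge of $G^*$ is uniform, so $\operatorname{val}(G^*)=\operatorname{val}(G)$. On $S\times S$ we have $\mathbb E[fg]=1+\lambda_0\varepsilon_2$, and $fg=(1-\frac a{n-1})^2$ on every rejecting edge. Therefore
$$1-\operatorname{val}(G^*_{S\times S})=\frac{(1-\operatorname{val}(G))\,(1-\frac a{n-1})^2}{1+\lambda_0\varepsilon_2}=1-\operatorname{val}(G)-\eta+O(n^{-2}).$$
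Since $\eta=\Theta(1/n)$, the claim follows. ∎

Taking $\lambda_0=1$, $a=2$ and $\delta\le1/3$ gives $\varepsilon_1\le\varepsilon_2=4/(n-1)$ and $\eta\sim2\varepsilon_2$. So for bi-regular fortifiers, the best constant in the $O(\varepsilon)$ of (B) is exactly $2$.

## References

[BSVV] A. Bhangale, R. Saptharishi, G. Varma and R. Venkat. *On Fortification of Projection Games.* APPROX/RANDOM 2015. arXiv:1504.05556. Statement numbers refer to the arXiv version.

[BVY] M. Bavarian, T. Vidick and H. Yuen. *Parallel repetition via fortification: analytic view and the quantum case.* ITCS 2017. arXiv:1603.05349.

[M] D. Moshkovitz. *Parallel Repetition from Fortification.* FOCS 2014. Corrected version: ECCC Report TR14-054, Revision 2, April 2015.
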